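\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\bs}{\backslash}

\title{Homogeneity in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every group $A$ and every free group $F$, the free product $A*F$ is strongly $\aleph_0$-homogeneous over $A$: finite tuples with the same $\forall\exists$-type over $A$ lie in the same orbit under the automorphisms fixing $A$. We prove a corresponding statement for tuples of conjugacy classes in an arbitrary free product, and give a criterion for homogeneity without parameters. As a consequence, free products of finitely many finitely generated abelian or finite groups are homogeneous. In the opposite direction, we deduce from a theorem of Sela that some non elementary virtually free groups are not homogeneous.
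\end{abstract}

\section{Introduction}

The solution of Tarski's problem made it possible to ask how much the first-order properties of a tuple say about its position in a group. The type of a finite tuple $u$ of a group $G$ over a subset $B$ is the set of formulas in the language of groups, with parameters in $B$, that $u$ satisfies. We call $G$ \emph{homogeneous over $B$} if any two finite tuples with the same type over $B$ are related by an automorphism fixing $B$ pointwise. When $B$ is empty this is strong $\aleph_0$-homogeneity, and we simply call $G$ \emph{homogeneous}.

Nies \cite{Nies} proved that the free group of rank $2$ is homogeneous. Perin and Sklinos \cite{PS}, and independently Ould Houcine \cite{OH}, extended this to higher rank. Their proofs only use $\forall\exists$-formulas, and universal formulas do not suffice \cite{KN}. The theorem has since been generalized within the class of hyperbolic groups. Dente-Byron and Perin \cite{DBP} characterized the homogeneous torsion-free hyperbolic groups (see also \cite{GLS}). Andr\'e \cite{And} showed that in a virtually free group each type is realized by boundedly many orbits. Andr\'e and Paolini \cite{AP} proved homogeneity for many hyperbolic groups generated by torsion, including free products of finite groups.

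For general free products, Louder, Perin and Sklinos \cite{LPS} answered a question of Jaligot by showing that a free product of two homogeneous groups need not be homogeneous. Our main result says that adding a free factor never causes such a failure once the other factor is named.

\begin{thm}\label{Main}
Let $A$ be any group and let $F$ be a free group of any rank. If two finite tuples of $A*F$ satisfy the same $\forall\exists$-formulas with parameters in $A$, then an automorphism of $A*F$ fixing $A$ pointwise sends one to the other.
\end{thm}

For trivial $A$ this is the homogeneity of free groups. The group $A$ need not be hyperbolic, finitely generated, torsion-free or equationally Noetherian.

In fact we prove more. By a \emph{free product} we mean a group with a given decomposition $G=(\ast_{i\in I}A_i)*F$, where the $A_i$ are non trivial, $F$ is free, and either part may be absent. The conjugates of the $A_i$ are the \emph{factors}. An element, tuple or subgroup is \emph{peripheral} if it is trivial or lies in a factor. A \emph{class} is the conjugacy class $[u]$ of a finite tuple $u$. Types of tuples of classes are defined in Section \ref{ModelSec}.

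\begin{thm}\label{Classes}
Let $G$ be a free product. If $([u_1],\dots,[u_m])$ and $([v_1],\dots,[v_m])$ have the same $\forall\exists$-type over the peripheral classes, then some automorphism of $G$ restricts to a conjugation on each factor and sends each $[u_j]$ to $[v_j]$.
\end{thm}

To remove the parameters, first-order logic has to see the factors. We call them \emph{recognizable} if the set of peripheral elements is a union of sets definable without parameters. This holds for instance if the factors are finitely generated and fix a point in every action on an $\R$-tree (Remark \ref{FR}).

\begin{thm}\label{NoParam}
Let $G$ be a free product with recognizable factors. The following are equivalent, and imply that $G$ is homogeneous.
\begin{enumerate}
\item Any two tuples of classes with the same type in $G$ are in the same $\Aut(G)$-orbit.
\item Any two tuples of peripheral classes with the same type in $G$ are in the same $\Aut(G)$-orbit.
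\end{enumerate}
\end{thm}

When the factors satisfy a law, we get a criterion which can be checked in the factors themselves.

\begin{cor}\label{Laws}
Let $G=A_1*\dots*A_k*F$ with $F$ free of rank $r<\infty$. Suppose that each $A_i$ satisfies a non trivial law and is not elementarily equivalent to $\Z$ or $D_\infty$. Suppose that whenever an $(r+1)$-tuple of classes of $A_i$, not all trivial, has the same type as an $(r+1)$-tuple of classes of $A_j$, an isomorphism $A_i\to A_j$ sends the first to the second. Then $G$ is homogeneous.
\end{cor}

For $r=0$ the condition only involves ordinary tuples. Thus $A*\dots*A$ is homogeneous whenever $A$ is a homogeneous group as in the first hypothesis. We also get:

\begin{cor}\label{Abelian}
Let $G$ be a free product of finitely many finitely generated groups. Suppose that each of them either is abelian, or satisfies a law and is a prime model of its theory (for example, is finite). Then $G$ is homogeneous.
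\end{cor}

Whether all virtually free groups are homogeneous is left open in \cite{And,AP}, where counterexamples are given for formulas with at most three blocks of quantifiers. Our last result answers this. It relies on Sela's preprint \cite{Sela}, which is not used anywhere else in the paper.

\begin{prop}\label{VF}
There are homogeneous virtually cyclic groups $V,V'$ such that the virtually free group $V*V'$ is not homogeneous.
\end{prop}

We do not prove a converse to Corollary \ref{Laws}, and we do not treat amalgams over non trivial finite groups. In particular, we do not classify the homogeneous virtually free groups.

From \cite{Perin,PS} we take the idea of expressing in first order that two morphisms agree up to conjugation on the rigid vertex groups of a JSJ decomposition. Those papers then use finite factor sets and hyperbolic towers, which are not available over an arbitrary group $A$. We replace factor sets by a linear bound for solutions of quadratic equations, and towers by a degree computation modulo $2$. A comparison of trees of minimal complexity then removes the nonstandard coefficients which appear along the way.

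Section \ref{ModelSec} translates equality of types into embeddings in ultrapowers, and Section \ref{TreeSec} contains what we need about Grushko trees. In Section \ref{JSJSec} we show that preretractions of a free product are automorphisms. Section \ref{BoundedSec} produces morphisms of bounded length. Theorems \ref{Main} and \ref{Classes} are proved in Section \ref{MainSec}, and the results without parameters in Section \ref{NoParamSec}. Section \ref{VFSec} is about virtually free groups.

\section{Some model theory}\label{ModelSec}

We write $u\sim v$ if the tuples $u$ and $v$ are conjugate, that is, if $[u]=[v]$. We identify $G$ with its diagonal copy in any ultrapower. Tuples of $G$ which are conjugate in an ultrapower are conjugate in $G$.

\begin{defi}
A tuple of classes $([u_1],\dots,[u_m])$ \emph{satisfies} a formula $\psi(x_1,\dots,x_m)$ if some choice of representatives does. Two tuples of classes have the same \emph{type} if they satisfy the same formulas, and the same \emph{$\forall\exists$-type} if they satisfy the same $\exists\forall$-formulas. They have the same $\forall\exists$-type \emph{over the peripheral classes} if this remains true after appending to both any finite list of peripheral classes.
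\end{defi}

Formulas without parameters are invariant under conjugation, so for $m=1$ the first two notions are the usual ones.

\begin{defi}
A \emph{transfer} from $(u_1,\dots,u_m)$ to $(v_1,\dots,v_m)$ consists of ultrapowers $G^*$ and $G^\dagger$ of $G$ and embeddings $\sigma:G\to G^*$ and $\tau:G^*\to G^\dagger$, such that $\tau\sigma$ is the diagonal embedding and $\sigma(u_j)\sim v_j$ for all $j$.
\end{defi}

\begin{lemma}\label{Transfer}
If $([u_j])_j$ and $([v_j])_j$ have the same $\forall\exists$-type over the peripheral classes, there is a transfer such that $\sigma(c)\sim c$ for every peripheral tuple $c$. If they have the same type, there is a transfer with $\sigma$ and $\tau$ elementary.
\end{lemma}

\begin{proof}
Any set of formulas which is finitely satisfiable in $G$ is realized in an ultrapower \cite{CK}. Take a variable $x_g$ for each $g\in G$. Consider all universal formulas which hold for $x_g=g$. Add the formulas saying that the variables indexed by $u_j$ form a conjugate of $v_j$, and that those indexed by a peripheral tuple $c$ form a conjugate of $c$. Quantifying the remaining variables existentially, we see from the first hypothesis that this set is finitely satisfiable. A realization is an embedding $\sigma:G\to G^*$ which preserves universal formulas.

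Every existential formula with parameters in $\sigma(G)$ which holds in $G^*$ therefore holds in $\sigma(G)$. So the diagram of $G^*$, with $\sigma(g)$ interpreted as $g$, is finitely satisfiable in $G$. This gives $\tau$. For the second assertion, omit the tuples $c$ and use all formulas and the elementary diagram.
\end{proof}

\section{Grushko trees}\label{TreeSec}

Actions on simplicial trees are without inversions, and we refer to \cite{Serre} for Bass--Serre theory. A \emph{Grushko tree} of a free product is a minimal tree with trivial edge stabilizers whose non trivial vertex stabilizers are exactly the factors. We use the following standard facts.

\begin{itemize}
\item A non trivial peripheral subgroup fixes a unique vertex. Hence an element conjugating it into the factor containing it belongs to that factor. The product of non trivial elements of distinct factors is not peripheral, so a subgroup consisting of peripheral elements is peripheral.
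\item A non peripheral element has an axis, whose stabilizer acts faithfully on it and is $\Z$ or $D_\infty$. Such an element has cyclic centralizer and unique roots. If two axes overlap in more than the sum of the translation lengths, the commutator fixes an edge, so the elements commute and the axes coincide.
\item By Kurosh's theorem, a subgroup is itself a free product whose factors are its maximal non trivial peripheral subgroups. If it has no non abelian free subgroup, it is peripheral, or is $\Z$ or $D_\infty$.
\end{itemize}

A free product $W$ has \emph{finite rank} if it has finitely many conjugacy classes of factors, say $k$, and its free part has finite rank $b$. Its \emph{complexity} is $(b,k)$, ordered lexicographically. An embedding between free products is \emph{exact} if an element is peripheral precisely when its image is. The next lemma is an instance of Stallings folding \cite{Stallings}.

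\begin{lemma}\label{Fold}
Let $W$ have finite rank, and let $f:W\to G$ map each factor injectively to a peripheral subgroup. Then $f(W)$ has finite rank and complexity at most that of $W$. If equality holds, $f$ is an exact embedding.
\end{lemma}

\begin{proof}
This is clear if $G$ is a single factor. Otherwise choose an equivariant simplicial map from a subdivided Grushko tree of $W$ to a Grushko tree of $G$. The source is given by a finite graph of groups with trivial edge groups, whose vertex groups embed in $G$.

Suppose two edges with a common origin have the same image. They are in distinct orbits, because the vertex groups embed. Fold them, and replace the group at the new endpoint by its image in $G$. This lowers the number of orbits of edges, so the process ends with an embedded tree and a decomposition of $f(W)$ into its factors and a free group.

If the two endpoints are in the same orbit, the fold lowers $b$. If they are in distinct orbits and both have non trivial groups, it preserves $b$ and lowers $k$. In the remaining case it changes neither the group nor its set of elliptic elements.
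\end{proof}

\subsection{Filling families}

Let $W\neq1$ have finite rank, and let $\Hh=(H_j)$ be a finite family of finitely generated subgroups. We say that $\Hh$ \emph{fills} $W$ if $W$ is elliptic in every tree with trivial edge stabilizers in which the factors and the $H_j$ are elliptic.

Assume this, and let $T$ be a Grushko tree. Let $T_j$ be the minimal subtree of $H_j$, taken to be empty if $H_j$ is peripheral. The translates of the $T_j$ cover all edges: otherwise, collapsing all edges outside an uncovered orbit would contradict filling. Put
\[\ell(T)=\sum_j \#\{\text{edges of } H_j\bs T_j\}.\]
Let $\ell(W,\Hh)$ be the minimum of $\ell(T)$, and call $T$ \emph{taut} if it achieves this minimum. In a taut tree, a vertex with trivial stabilizer is not adjacent to a vertex of another orbit, since collapsing the edge between them would lower $\ell$. So either $k=0$ or all vertex stabilizers are non trivial, and
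\begin{equation}\label{Count}
W\bs T \text{ has } \max(k,1) \text{ vertices and } b+\max(k,1)-1 \text{ edges.}
\end{equation}

\begin{lemma}\label{Pullback}
Let $\phi:W\to W'$ be an exact embedding, where $\Hh$ fills $W$ and $\phi(\Hh)$ fills $W'$. Let $T'$ be a Grushko tree of $W'$. Then the minimal subtree $T$ of $\phi(W)$ in $T'$ is a Grushko tree of $W$, we have $\ell(T)=\ell(T')$, and $W\bs T\to W'\bs T'$ is onto.
\end{lemma}

\begin{proof}
By exactness, the non trivial vertex stabilizers in $W$ are its factors. The minimal subtrees of the $\phi(H_j)$ lie in $T$, and their $W'$-translates cover the edges of $T'$.
\end{proof}

An inclusion $W=C_1*\dots*C_k*F\leq W'=A_1*\dots*A_k*F$ with $1\neq C_i\leq A_i$ is called an \emph{extension of coefficients}. It is an exact embedding. Any splitting of $W$ in which the $C_i$ are elliptic extends to $W'$ by amalgamating the $A_i$. In particular, a Grushko tree of $W$ embeds in a Grushko tree of $W'$ with the same quotient graph and the same value of $\ell$.

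Also, a family of subgroups of $W$ fills $W$ if and only if it fills $W'$. One implication follows by extending splittings. For the other, note that when edge stabilizers are trivial and $A_i$ is elliptic, $A_i$ fixes the unique vertex fixed by $C_i$.

\subsection{Blocks}

Let $\Hh$ fill $W$, and let $T$ be a Grushko tree which is not a point. Consider the equivalence relation on edges generated by lying in a common translate $gT_j$. Each equivalence class spans a subtree, which we call a \emph{block}. Distinct blocks share at most one vertex. The \emph{tree of blocks} $B(T)$ has as vertices the blocks $Z$ and the vertices $x$ of $T$, with an edge $(Z,x)$ whenever $x\in Z$. This is the skeleton of a transverse covering as in \cite{Gui}, and its edges correspond to components of Whitehead graphs. Each non peripheral $H_j$ stabilizes a block.

\begin{lemma}\label{Blocks}
\begin{enumerate}
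\item The edge stabilizers of $B(T)$ are finitely generated.
\item Each vertex $x$ of $T$ with non trivial stabilizer lies on an edge of $B(T)$ with non trivial stabilizer.
\item Suppose $W\leq W'$ and $T\subset T'$, where $T'$ is a Grushko tree of $W'$ and $W\bs T\to W'\bs T'$ is an isomorphism. Then the blocks of $T$ are blocks of $T'$, with the same stabilizers in $W$ and in $W'$, and $W\bs B(T)\to W'\bs B(T')$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $L$ be the stabilizer of a block $Z$. Form a graph whose vertices are the edges of $Z$ and the cosets $gH_j$ with $\emptyset\neq gT_j\subset Z$, joining $e$ to $gH_j$ if $e\subset gT_j$. This graph is connected, and $L$ acts on it cocompactly with finitely generated vertex stabilizers. So $L$ is finitely generated. The stabilizer of $(Z,x)$ is a free factor of $L$, so it is finitely generated as well.

2. Otherwise, collapse all edges of $B(T)$ not incident to the orbit of $x$. We get a tree with trivial edge stabilizers in which the factors and the $H_j$ are elliptic. As $\Hh$ fills, $W$ fixes a vertex, which must be $x$. This is impossible since $T$ is not a point.

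3. If $g\in W'$ sends an edge of $T$ into $T$, then $g\in W$. Indeed, the two edges are in the same $W$-orbit and edge stabilizers are trivial. Hence a $W'$-translate of $T_j$ with an edge in $T$ is a $W$-translate, and lies in $T$. So the blocks of $T$ are blocks of $T'$, and an element of $W'$ sending one of them to another lies in $W$. Finally, every block of $T'$ has a translate in $T$.
\end{proof}

\section{JSJ decompositions and preretractions}\label{JSJSec}

The aim of this section is to show that a morphism which is a conjugation on the rigid parts of a JSJ decomposition is injective.

\begin{defi}
A \emph{surface decomposition} of a free product $W$ of finite rank is a decomposition as a finite graph of groups with non trivial edge groups, whose vertices are labelled \emph{plain} or \emph{orbifold}, such that:
\begin{itemize}
\item each factor is conjugate into a plain vertex group, and each plain vertex group is finitely generated or peripheral;
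\item the group of an orbifold vertex is the fundamental group of a compact hyperbolic $2$-orbifold without mirrors. Its incident edges lead to plain vertices, and their groups represent the maximal boundary subgroups and the groups of cone points, once each.
\end{itemize}
A morphism from $W$ to a group containing $W$ is a \emph{preretraction} if it restricts to a conjugation on each plain vertex group.
\end{defi}

The term comes from \cite{Perin}, but we put no condition on the images of orbifold groups.

\begin{prop}\label{Prer}
Every preretraction $W\to W$ is an automorphism.
\end{prop}

We first show that orbifold groups cannot be lost.

\begin{lemma}\label{Degree}
If $f:W\to W$ is a preretraction and $Q$ is an orbifold vertex group, then $f(Q)$ contains a finite index subgroup of a conjugate of $Q$.
\end{lemma}

\begin{proof}
Realize the decomposition as a graph $X$ of aspherical spaces. As the space of $Q$, take the surface $S$ obtained by removing open discs around the cone points, with a classifying space for each cone group attached along the corresponding circle. This space is aspherical: its universal cover is obtained from that of the orbifold by replacing discs with contractible spaces. Attach the edge spaces away from the interior of $S$. With coefficients in $\Z/2$, consider
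\[d:H_2(X)\to H_2(X,X\setminus \mathrm{int}\,S)=H_2(S,\partial S)=\Z/2 .\]
The group $H_2(X)=H_2(W)$ is the sum of the second homology groups of the factors. Each factor is conjugate into a plain vertex group, so $d=0$.

Let $p:X'\to X$ be the cover corresponding to $f(Q)$. The morphism $\pi_1(S)\to Q\to f(Q)$ is induced by a map $h:S\to X'$. Each boundary curve of $S$ represents an element of a plain group, which $f$ sends to a conjugate of itself. After a homotopy we may therefore assume that $ph$ is the inclusion on $\partial S$. Then $ph$ and the inclusion of $S$ together form a cycle modulo $2$. Since $d$ vanishes on this cycle, $ph$ has degree $1$ over $S$.

So $h$ has non zero degree over some component $S'$ of $p^{-1}(S)$. This forces $H_2(S',\partial S')\neq0$, so $S'$ is compact. The image of $\pi_1(S')$ in $W$ then has finite index in a conjugate of $Q$, and it lies in $f(Q)$.
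\end{proof}

The next proof extracts a retraction from the iterates of $f$, as Turner \cite{Turner} does for free groups.

\begin{proof}[Proof of Proposition \ref{Prer}]
The powers of a preretraction $f$ are preretractions, and it is enough to treat one of them. By Lemma \ref{Fold}, the complexity of $f^n(W)$ is eventually constant. Replacing $f$ by a power, we may assume that $M=f(W)$ has finite rank and that $f|_M$ is an exact embedding. It remains to show that $M=W$.

By Lemma \ref{Degree}, the kernel of $f$ meets each orbifold group in a finite normal subgroup, hence trivially. So $f$ is injective on all vertex groups.

Let $\Hh$ consist of the images of the finitely generated plain groups. We claim that $\Hh$ fills $M$. Let $M$ act on a tree with trivial edge stabilizers, with $\Hh$ and the factors elliptic, and let $W$ act through $f$. The plain groups are elliptic. So are the orbifold groups, since they do not split freely relative to their boundary subgroups. Edge groups are non trivial, so all conjugates of all vertex groups have the same unique fixed point. This point is fixed by $M$, which proves the claim.

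Next we show that $f(M)=M$. If $f$ is $\Conj(g)$ on a subgroup $R$, then it is $\Conj(f(g))$ on $f(R)$. So $f$ sends each member of $\Hh$ to an $M$-conjugate of itself. Let $T'$ be a taut tree for $(M,\Hh)$, and let $T\subset T'$ be given by Lemma \ref{Pullback} applied to $f|_M$. Then $T$ is also taut, and by \eqref{Count} the map $f(M)\bs T\to M\bs T'$ is an isomorphism. In particular, $f$ permutes the conjugacy classes of factors of $M$.

A factor of $M$ lies in a factor $A$ of $W$, so $f$ sends it into $f(A)$. The group $f(A)$ is a factor of $W$ contained in $M$, hence a factor of $M$. Thus every factor of $M$ has the form $f(A)$, and $f$ maps it onto a factor. So $f(M)$ contains the $M$-stabilizer of each vertex of $T$. As the quotient graphs are isomorphic, $T$ contains all edges of $T'$ at its vertices. Hence $T=T'$, and $f(M)=M$.

Now $r=(f|_M)^{-1}\circ f$ is a retraction onto $M$. It is a preretraction: if $f|_R=\Conj(g)$, and $m\in M$ satisfies $f(m)=f(g)$, then $r|_R=\Conj(m^{-1}g)$.

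An orbifold group is not peripheral, since it would otherwise fix a plain vertex, and hence an incident edge. By Lemma \ref{Degree}, it has a conjugate $Q$ with a finite index normal subgroup $N$ contained in $M$. The group $N$ is neither cyclic nor peripheral, so its centralizer is trivial. For $x\in Q$ the element $x^{-1}r(x)$ centralizes $N$, so $r(x)=x$. Thus $r$ is a conjugation on every vertex group.

We observe that $M$ contains the centralizer of each $x\in M\setminus\{1\}$. If $x$ is not peripheral, this follows from uniqueness of roots. If $x$ lies in a factor $A$, then $r|_A=\Conj(z)$ with $z$ centralizing $x$. So $z\in A$, and $A=r(A)\leq M$.

Let $K$ be a vertex stabilizer which meets $M$ non trivially. Then $r|_K=\Conj(z)$, where $z$ centralizes a non trivial element of $M$. So $z\in M$ and $K\leq M$. Some vertex stabilizer lies in $M$ and edge groups are non trivial, so all vertex stabilizers lie in $M$. Finally let $w\in W$. Since $r$ fixes both $K$ and $wKw^{-1}$ pointwise, $w^{-1}r(w)$ centralizes $K$. It therefore lies in $M$, and so does $w$.
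\end{proof}

Surface decompositions are provided by JSJ theory. We use the following result of Guirardel and Levitt.

\begin{thm}[{\cite[Theorems 2.20 and 6.2]{GL}}]\label{JSJ}
Let $W$ be finitely presented relative to a finite family $\mathcal K$ of finitely generated subgroups. Then $W$ has a splitting over finite or cyclic groups, relative to $\mathcal K$, with finitely generated vertex groups and the following properties. Its edge groups are \emph{universally elliptic}, that is, elliptic in every splitting over finite or cyclic groups relative to $\mathcal K$. A vertex group $Q$ which is not universally elliptic is virtually $\Z^2$, or is the fundamental group of a compact hyperbolic $2$-orbifold without mirrors. In the latter case, the incident edge groups and the intersections of $Q$ with conjugates of members of $\mathcal K$ are finite or lie in boundary subgroups, and each boundary subgroup contains one of them with finite index.
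\end{thm}

Let $U_0$ be a free product of finite rank with finitely generated factors, filled by $\Hh$. It is finitely presented relative to the family $\mathcal K$ made of $\Hh$ and representatives of the factors. Apply Theorem \ref{JSJ}. The edge groups are non trivial because $\Hh$ fills. Virtually $\Z^2$ subgroups are peripheral, hence universally elliptic.

At each orbifold vertex, add a new adjacent vertex for each maximal boundary subgroup and each cone group, and slide the old incident edges to these vertices. Declare all other vertices, including the new ones, to be plain. We obtain a surface decomposition of $U_0$ in which \emph{the plain groups are finitely generated and universally elliptic, and each $H_j$ is conjugate into a plain group}. We call it a JSJ decomposition of $(U_0,\Hh)$.

\begin{cor}\label{Inj}
Let $U_0\leq U$ be an extension of coefficients, and let $G=U*G'$, where $G'$ is a free product of factors of $G$ and a free group. Then every preretraction $f:U_0\to G$ of a JSJ decomposition of $(U_0,\Hh)$ is an exact embedding.
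\end{cor}

\begin{proof}
Let $C_i\leq A_i$ represent the factors of $U_0$ and $U$. Adding a plain vertex $A_i$, attached along $C_i$, gives a surface decomposition of $U$. Extend $f$ to $U$ by using on $A_i$ the same conjugation as on $C_i$, and compose with the retraction $G\to U$ which kills $G'$. By Proposition \ref{Prer} the result is an automorphism of $U$. It is a conjugation on each factor, so it is exact. As the retraction sends peripheral elements to peripheral elements, $f$ is injective and exact.
\end{proof}

\section{Bounded morphisms}\label{BoundedSec}

Let $G=(\ast_{i\in I}A_i)*F(X)$. Consider the graph of groups with a central vertex carrying the trivial group, an edge to each $A_i$, and a loop for each letter of $X$. Let $T$ be its Bass--Serre tree, with unit edge lengths, and let $o$ be the lift of the central vertex. Put $|g|=d(o,go)$.

An ultrapower $G^*$ acts on the ultrapower $T^*$, in which distances are nonstandard integers. An element of $G^*$ is called peripheral if almost all its coordinates are. Let $\tilde G\leq G^*$ be the subgroup of elements of finite length. By normal forms, $\tilde G$ is the free product of the groups $A_i^*$ for $i\in I^*$ and of $F(X^*)$, where $A_i^*$ is the ultraproduct of the factors indexed by the coordinates of $i$.

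The goal of this section is the following result. It is related to the fact that rigid vertex groups of a free group are algebraic, up to conjugacy, over the parameters \cite{OHV}.

\begin{prop}\label{Bounded}
Let $U_0\leq U\leq G$ and $\Hh$ be as in Corollary \ref{Inj}. Let $\sigma:G\to G^*$ and $\tau:G^*\to G^\dagger$ be embeddings with $\tau\sigma$ diagonal. Suppose that $\sigma$ sends peripheral elements to peripheral elements, and that each $\sigma(H_j)$ is conjugate into $G$. Then there is an embedding $\phi:U_0\to\tilde G$ which agrees with $\sigma$, up to conjugation in $G^*$, on each plain group of a JSJ decomposition of $(U_0,\Hh)$.
\end{prop}

\subsection{Short solutions}

\begin{lemma}\label{ShortConj}
If two tuples of $G$ with entries of length at most $L$ are conjugate, they are conjugate by an element of length at most $3L$.
\end{lemma}

\begin{proof}
Let $gag^{-1}=b$, with $a$ non trivial. Each entry of $a$ moves both $o$ and $g^{-1}o$ by at most $L$. If some non trivial entry is peripheral, both points are within $L/2$ of its fixed vertex, and $|g|\leq L$. Otherwise both points are within $L/2$ of the axis of each non trivial entry. If $|g|>3L$, these axes overlap in more than $2L$, so the entries commute. Multiplying $g$ on the right by a suitable power of a non trivial entry then gives $|g|\leq 3L$.
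\end{proof}

The next lemma is proved by the surface method for quadratic equations, which goes back to \cite{Culler}.

\begin{lemma}\label{Quad}
Let $w(x)$ be a product of commutators, or a product of squares, of distinct variables, and let $p\geq1$. There is a constant $K$ with the following property. If $|a_1|,\dots,|a_p|\leq L$ with $L\geq1$, and
\[w(x)\,z_1a_1z_1^{-1}\cdots z_pa_pz_p^{-1}=1\]
has a solution $(x,z)$ in $G$, then it has one with entries of length at most $KL$.
\end{lemma}

\begin{proof}
Let $S$ be the corresponding surface with $p$ boundary components, and let $Y$ be a graph of spaces realizing $G\bs T$. A solution gives a map $h:S\to Y$ sending the $i$-th boundary component to a loop which represents $a_i$ and crosses $|a_i|$ midpoints of edges. Conversely, any map with these boundary values gives a solution when evaluated on any standard system of loops and of arcs to the boundary.

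Make $h$ transverse to the midpoints. Their preimage consists of at most $pL$ arcs and some circles, and each circle is mapped to a point. A circle bounding a disc can be removed by redefining $h$ on the disc. Any two midpoints are joined by a path in $Y$ which meets no other midpoint. So if two circles bound an annulus, we can redefine $h$ so that no circle lies inside it. We may thus assume that the number of circles is bounded in terms of $S$.

Isotope the boundary-parallel arcs into a collar of $\partial S$. The other components fall into parallel families. Keeping one member of each family gives one of finitely many systems of arcs and circles, up to homeomorphisms of $S$ which preserve each oriented boundary component. Fix a standard system for each of these. We obtain a standard system which meets each component of the preimage a bounded number of times. Sliding the endpoints of its arcs along $\partial S$ to the marked points adds at most $L$ crossings to each. The resulting solution has length $O(L)$.
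\end{proof}

\subsection{Actions on real trees}

An arc is \emph{stable} if all its non degenerate subarcs have the same pointwise stabilizer. We need the following case of Guirardel's structure theorem.

\begin{thm}[{\cite[Theorem 5.1]{Gui}}]\label{Rips}
Let a finitely generated group act minimally and non trivially on an $\R$-tree $Y$. Suppose that tripod stabilizers are trivial and that every arc with non trivial stabilizer is stable. Let $\mathcal K$ be a finite family of elliptic subgroups. Then either the group splits freely relative to $\mathcal K$, or $Y$ is a graph of actions in which each vertex action is simplicial, axial (a line with dense orbits), or of Seifert type (dual, modulo its kernel, to an arational measured foliation on a compact $2$-orbifold).
\end{thm}

\begin{lemma}\label{Elliptic}
Let $U_0$ act on an $\R$-tree $Y$ with $\Hh$ and the factors elliptic. Suppose that tripod stabilizers are trivial, and that every arc with non trivial stabilizer is stable and has infinite cyclic stabilizer. Then each plain group of a JSJ decomposition of $(U_0,\Hh)$ is elliptic in $Y$.
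\end{lemma}

\begin{proof}
Otherwise some plain group, being finitely generated, contains an element $g$ which is hyperbolic in $Y$. We contradict universal ellipticity by finding a splitting over cyclic groups, relative to $\Hh$ and the factors, in which $g$ is hyperbolic.

Apply Theorem \ref{Rips} to the minimal subtree. Since $\Hh$ fills, we get a graph of actions. The stabilizer of a line is solvable, so it is peripheral or virtually cyclic, and cannot have dense orbits on the line. Hence there is no axial vertex, and the trees of Seifert type contain tripods and have trivial kernel.

A mirror of positive transverse measure would give an involution fixing an arc. So every component of the topological boundary of an orbifold lies in a leaf. Cutting off collars of the components which contain mirrors refines the graph of actions, since their groups fix points. We may therefore assume that there are no mirrors. Point stabilizers in the Seifert vertex groups then lie in boundary subgroups or cone groups.

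Subdivide the simplicial vertex trees into edges without inversions. Consider the skeleton: it is the simplicial tree whose vertices are the non degenerate vertex trees and their intersection points, with adjacency given by inclusion. Its edge stabilizers are cyclic, and subgroups elliptic in $Y$ are elliptic in it. If $g$ is hyperbolic in the skeleton, we are done.

Otherwise $g$ preserves a tree of Seifert type and is hyperbolic in it. Approximating the foliation by weighted multicurves, we find an essential two-sided simple closed curve which $g$ crosses. Boundary subgroups and cone groups are elliptic in the splitting dual to this curve. Refining the skeleton by it gives the required splitting.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Bounded}]
Call $\psi:U_0\to G^*$ \emph{related} to $\sigma$ if it agrees with $\sigma$ up to conjugation on each plain group. Such a morphism is injective. Indeed, $\tau\psi$ is a conjugation on each factor of $U_0$, so it is represented by a family of morphisms $U_0\to G$. Almost all of them are preretractions, because the plain groups are finitely generated, and Corollary \ref{Inj} applies.

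Fix a finite generating set $S_R$ of each plain group $R$, and put
\[\lambda_R=\min_{x\in T^*}\max_{s\in S_R}d(x,\sigma(s)x),\qquad \lambda=\max(1,\max_R\lambda_R).\]
These are nonstandard integers. Choose a conjugate $\rho_R$ of $\sigma|_R$ such that $|\rho_R(s)|\leq\lambda+2$ for $s\in S_R$.

The fundamental groupoid of the decomposition is generated by the plain groups, by one arrow for each edge between plain vertices, and by arrows $x,z$ for each orbifold. The relations are a conjugacy relation for each such edge, and a quadratic relation as in Lemma \ref{Quad} for each orbifold, whose coefficients lie in plain groups. Replace each $R$ by $\rho_R(R)$ in these relations. We get equations in disjoint sets of unknowns, with coefficients of length $O(\lambda)$, and $\sigma$ shows that they have solutions in $G^*$. By Lemmas \ref{ShortConj} and \ref{Quad} and \L o\'s's theorem, they have solutions of length $O(\lambda)$. This gives a morphism $\psi$ related to $\sigma$ with $|\psi(g)|=O(\lambda)$ for each $g\in U_0$. If $\lambda$ is finite, take $\phi=\psi$.

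Suppose that $\lambda$ is infinite. Through $\psi$, the group $U_0$ acts on the $\R$-tree $Y$ obtained as the ultralimit of $(T,o)$ rescaled by $1/\lambda$. Elements of the factors and of the $H_j$ have finite translation length in $T^*$. These finitely generated groups are therefore elliptic in $Y$. A plain group with $\lambda_R=\lambda$ is not.

We check the hypotheses of Lemma \ref{Elliptic}, as in \cite{JS}. Let $g\neq1$ fix an arc $J$ of $Y$. Then $\psi(g)\neq1$ moves by $o(\lambda)$ two points at distance comparable to $\lambda$. As edge stabilizers of $T$ are trivial, $\psi(g)$ is not peripheral, its translation length is $o(\lambda)$, and its axis contains all but $o(\lambda)$ of the segment between these points. In particular, $g$ is not peripheral and fixes no tripod.

If $h\neq1$ fixes a subarc of $J$, the axes of $\psi(g)$ and $\psi(h)$ overlap in more than the sum of the translation lengths. So the axes coincide, $g$ and $h$ commute, and $h$ fixes $J$. Thus $J$ is stable. Its stabilizer centralizes $g$, so it is infinite cyclic. Lemma \ref{Elliptic} now gives a contradiction.
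\end{proof}

\section{Homogeneity over the factors}\label{MainSec}

Call a transfer \emph{peripheral} if both $\sigma$ and $\tau$ send the peripheral elements of $G$ to peripheral elements. All our homogeneity results follow from the next proposition.

\begin{prop}\label{Key}
Let $G=(\ast_{i\in I}A_i)*F$. Suppose that there is a peripheral transfer $(\sigma,\tau)$ from $(u_1,\dots,u_m)$ to $(v_1,\dots,v_m)$, and one in the opposite direction. Then there are finitely many non trivial peripheral tuples $c_s,d_s$ of $G$, with $\sigma(c_s)\sim d_s$, which have the following property.

If $\beta\in\Aut(G)$ permutes the factors and $\beta(c_s)\sim d_s$ for all $s$, then there is $\alpha\in\Aut(G)$ which agrees with $\beta$ up to conjugation on each factor and satisfies $\alpha(u_j)\sim v_j$ for all $j$.

Moreover, if $m=1$, then at most $1+\mathrm{rank}\,F$ of the $c_s$ are conjugate into any one factor.
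\end{prop}

\begin{proof}
We may discard the trivial tuples. Put $H_j=\langle u_j\rangle$. The $u_j$ lie in a subproduct of $G$ of finite rank, which we split freely, relative to the $H_j$ and the factors, as far as possible. After conjugating the $u_j$ separately, we get
\[G=U_1*\dots*U_q*G_u .\]
Here each $H_j$ lies in one of the \emph{pieces} $U_l$, each piece has finite rank and is filled by the non empty family of those $H_j$ it contains, and $G_u$ is a free product of factors and a free group. In the same way, write $G=V_1*\dots*V_{q'}*G_v$ for the $v_j$.

We define $T$ and $\tilde G$ using a decomposition of $G$ adapted to the $V_l$. Then $\tilde G=\tilde V_1*\dots*\tilde V_{q'}*G'$, where $\tilde V_l$ is obtained from $V_l$ by extending each factor to its ultrapower, and $G'$ is a free product of factors of $\tilde G$ and a free group.

\medskip\noindent\textbf{Step 1: matching the pieces.}
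Fix a piece $U$, filled by the family $\Hh$ of those $H_j$ it contains. Choose $U_0\leq U$ with finitely generated factors, containing $\Hh$, such that $U$ is an extension of coefficients of $U_0$. Let $\phi:U_0\to\tilde G$ be given by Proposition \ref{Bounded}. For $H_j\in\Hh$ the tuples $\phi(u_j)$ and $v_j$ are conjugate in $G^*$, hence in $\tilde G$ by Lemma \ref{ShortConj}.

Let $U_0$ act through $\phi$ on the Bass--Serre tree of $\tilde V_1*\dots*\tilde V_{q'}*G'$. Edge stabilizers are trivial, and $\Hh$ and the factors are elliptic, so $U_0$ fixes a vertex. After conjugating $\phi$, we thus have $\phi(U_0)\leq\tilde V$ for some piece $V$, and $V$ contains $v_j$ whenever $U$ contains $u_j$.

By symmetry, the two decompositions induce the same partition of $\{1,\dots,m\}$. So $q=q'$, and we may number the pieces so that $U_l$ corresponds to $V_l$. Let $\Hh'$ be the family of those $\langle v_j\rangle$ contained in $V$. Its members are conjugate in $\tilde V$ to those of $\phi(\Hh)$.

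\medskip\noindent\textbf{Step 2: $\phi$ is exact.}
We must show that if $\phi(g)$ is peripheral, then so is $g$. The difficulty is that $\tau$ need not send the nonstandard elements of a factor to peripheral elements.

Write $V=A_1*\dots*A_k*F(X_0)$. Choose non trivial finitely generated groups $B_i\leq A_i$ such that $\Hh'$ lies in $B_1*\dots*B_k*F(X_0)$. Choose finitely generated groups $D_i$ with $B_i\leq D_i\leq A_i^*$ such that
\[P=D_1*\dots*D_k*F(X_0)\]
contains $\phi(U_0)$ and elements conjugating $\phi(u_j)$ to $v_j$ for each $H_j\in\Hh$.

Let $n$ range over the index set of $G^\dagger$; all statements below are meant for almost all $n$. Let $D_{i,n}\leq G$ be generated by the $n$-th coordinates of the $\tau$-images of fixed generators of $D_i$. Define $B_{i,n}\leq D_{i,n}$ in the same way. Form the abstract free product
\[P_n=D_{1,n}*\dots*D_{k,n}*F(X_0).\]
Let $\theta_n:P_n\to G$ be the inclusion on each $D_{i,n}$, and let it send $x\in X_0$ to the $n$-th coordinate of $\tau(x)$. The maps $\tau|_{D_i}$ and the identity of $F(X_0)$ define a morphism from $P$ to the ultraproduct of the $P_n$, whose composition with $(\theta_n)$ is $\tau|_P$.

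On a factor $C$ of $U_0$ we have $\phi=\Conj(p)\circ\phi'$, with $p\in P$ and $\phi'(C)\leq D_i$ for some $i$, and $\tau\phi'$ is a conjugation. Hence the composition of $\phi$ with the morphism above is represented by morphisms $\phi_n:U_0\to P_n$. Each $\phi_n(C)$ is conjugate to a subgroup of some $D_{i,n}$ which is peripheral in $G$. Moreover, $\theta_n\phi_n$ is a preretraction, hence an exact embedding by Corollary \ref{Inj}.

Since the transfer is peripheral, $B_{i,n}$ is peripheral in $G$. Kurosh's theorem gives $D_{i,n}=E_{i,n}*K_{i,n}$, where $E_{i,n}$ is peripheral and contains $B_{i,n}$, and each peripheral subgroup of $D_{i,n}$ is conjugate into one of the two sides. Thus
\[P_n=P_n'*K_n,\qquad P'_n=E_{1,n}*\dots*E_{k,n}*F(X_0),\qquad K_n=K_{1,n}*\dots*K_{k,n}.\]
The groups $\phi_n(H_j)$ are conjugate into $P'_n$, and the image of each factor is conjugate into $P'_n$ or $K_n$. Since $\phi_n$ is injective and $\Hh$ fills, $\phi_n(U_0)$ is conjugate into $P'_n$.

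Suppose that $\phi(g)$ is peripheral. Then $\phi_n(g)$ is conjugate both into some $D_{i,n}$ and into $P'_n$. Applying the retraction $P_n\to P'_n$, we see that it is conjugate into $E_{i,n}$. So $\theta_n\phi_n(g)$ is peripheral, and so is $g$.

\medskip\noindent\textbf{Step 3: comparing trees.}
Let $T_V$ be a taut tree for $(V,\Hh')$, and let $T_{\tilde V}$ be its extension to $\tilde V$. By Step 2 and Lemma \ref{Pullback}, the minimal subtree $T_0\subset T_{\tilde V}$ of $\phi(U_0)$ is a Grushko tree of $U_0$. Let $T_U$ be its extension to $U$. Then $\ell(T_U)=\ell(T_V)$, and we have a surjection
\[U\bs T_U=U_0\bs T_0\longrightarrow \tilde V\bs T_{\tilde V}=V\bs T_V .\]
In particular $\ell(U,\Hh)\leq\ell(V,\Hh')$. By symmetry equality holds, so $T_U$ is taut.

By symmetry again, the quotient graph of a taut tree of $V$ maps onto that of a taut tree of $U$. By \eqref{Count}, the surjection above is therefore an isomorphism. Also, $U$ has a factor if and only if $V$ does. So $U$ and $V$ have the same complexity, and the vertex stabilizers of $T_U$ and $T_V$ are either all trivial or all non trivial.

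\medskip\noindent\textbf{Step 4: the tuples $c_s,d_s$.}
We put on our list the pairs $(u_j,v_j)$ for which $u_j$ is peripheral. If $U$ is a single factor, then so is $V$, and nothing more is needed for this piece.

Otherwise, apply Lemma \ref{Blocks}(3) to the three inclusions $U_0\leq U$, $\phi(U_0)\leq\tilde V$ and $V\leq\tilde V$. They identify the graphs $U\bs B(T_U)$ and $V\bs B(T_V)$. Choose a block $Z\subset T_0$ in each orbit. Its stabilizer $L_Z$ in $U$ lies in $U_0$. Some element of $\tilde V$ takes $Z$ to a block $Z'$ of $T_V$, whose stabilizer $L_{Z'}$ in $\tilde V$ lies in $V$. Composing $\phi$ with conjugation by this element gives an isomorphism $\phi_Z:L_Z\to L_{Z'}$, which maps the stabilizers of the edges at $Z$ onto those of the corresponding edges at $Z'$. The point is that $\phi_Z$ takes its values in $G$.

For each orbit of edges $(Z,x)$ with non trivial stabilizer, choose a finite tuple $c$ generating this stabilizer, which is possible by Lemma \ref{Blocks}(1). Add $(c,\phi_Z(c))$ to the list. Since $c$ is peripheral, $\sigma(c)\sim\phi(c)\sim\phi_Z(c)$.

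If $m=1$, there is one piece. Either $u_1$ is peripheral and the list has one entry, or there is a single orbit of blocks. In the latter case, $e$ orbits of edges at a vertex $x$ contribute $e-1$ to the first Betti number of $U\bs B(T_U)$. This number is at most $\mathrm{rank}\,F$, because the factors are elliptic. This proves the last assertion of the proposition.

\medskip\noindent\textbf{Step 5: construction of $\alpha$.}
Let $\beta$ be as in the statement. If $U$ is a single factor, a conjugate of $\beta$ maps it onto $V$, and we use this isomorphism.

Otherwise, let $x$ be a vertex of $T_U$ with non trivial stabilizer $U_x$, and let $x'$ be a corresponding vertex of $T_V$. By Lemma \ref{Blocks}(2), $U_x$ contains a conjugate of some $c_s$ such that $V_{x'}$ contains a conjugate of $d_s$. So a conjugate $\beta_x$ of $\beta$ maps $U_x$ isomorphically onto $V_{x'}$. On the stabilizer of an edge $(Z,x)$, the maps $\beta_x$ and $\phi_Z$ agree up to conjugation in $G$. After normalizing both to take values in $V_{x'}$, they agree up to conjugation in $V_{x'}$.

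The $\phi_Z$ and the $\beta_x$ therefore form an isomorphism between the graphs of groups $U\bs B(T_U)$ and $V\bs B(T_V)$ in the sense of \cite{Bass}. It induces an isomorphism $U\to V$ which agrees up to conjugation with $\phi_Z$ on $L_Z$, and with $\beta$ on each factor. It sends $u_j$ to a conjugate of $v_j$. Indeed, either $u_j$ is on the list, or $H_j$ stabilizes a block and the image of $u_j$ is conjugate to $\phi(u_j)$.

We have now defined $\alpha:U_l\to V_l$ for each $l$. The automorphism $\beta$ matches the conjugacy classes of factors in the $U_l$ with those in the $V_l$, so it matches those in $G_u$ with those in $G_v$. The free parts of $G_u$ and $G_v$ have the same rank, since those of $U_l$ and $V_l$ have the same finite rank. So there is an isomorphism $G_u\to G_v$ which agrees with $\beta$ up to conjugation on each factor. This completes the definition of $\alpha$.
\end{proof}

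\begin{proof}[Proof of Theorem \ref{Classes}]
Lemma \ref{Transfer} gives transfers in both directions such that $\sigma(c)\sim c$ for every peripheral tuple $c$. They are peripheral, since $\tau(c)\sim\tau\sigma(c)=c$. In Proposition \ref{Key} we get $d_s\sim\sigma(c_s)\sim c_s$, so we may take $\beta$ to be the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $A$ is trivial, this is Theorem \ref{Classes} with $m=1$. Otherwise view $A*F$ as a free product with the single factor $A$, and let $u,v$ be the two tuples. Let $c$ be a non trivial finite tuple of $A$ which contains all the syllables from $A$ of $u$ and $v$. The classes $[(c,u)]$ and $[(c,v)]$ have the same $\forall\exists$-type over the peripheral classes.

By Theorem \ref{Classes}, and after composing with an inner automorphism, we get $\alpha$ with $\alpha(c,u)=(c,v)$ and $\alpha|_A=\Conj(z)$. The element $z$ centralizes $c$, so $z\in A$. The automorphism which is $\Conj(z^{-1})$ on $A$ and the identity on $F$ fixes $c$, and hence $v$. Composing it with $\alpha$ gives the result.
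\end{proof}

\section{Homogeneity without parameters}\label{NoParamSec}

\begin{proof}[Proof of Theorem \ref{NoParam}]
Clearly 1 implies 2, and the case $m=1$ of 1 is homogeneity. Assume 2, and take two tuples of classes with the same type. Lemma \ref{Transfer} gives elementary transfers in both directions. They are peripheral, because each peripheral element satisfies a formula all of whose solutions are peripheral. For the same reason, every automorphism of $G$ permutes the factors.

Let $c_s,d_s$ be given by Proposition \ref{Key}. As $\sigma$ is elementary and $\sigma(c_s)\sim d_s$, the tuples of classes $([c_s])_s$ and $([d_s])_s$ have the same type. So 2 provides $\beta$, and the proposition provides $\alpha$.
\end{proof}

\begin{rmk}\label{FR}
Suppose that each factor is finitely generated and fixes a point in every action on an $\R$-tree. Then the factors are recognizable. Indeed, let $a=w(s)$ be an element of a factor $A$ generated by the tuple $s$. Let $\psi_n(y)$ say that $y=w(x)$ for some tuple $x$ satisfying the first $n$ relations of $A$. If each $\psi_n$ had a non peripheral solution, we would get a morphism $A\to G^*$ with no fixed vertex in $T^*$. Rescaling by the minimal displacement of the generators would then give an action of $A$ on an $\R$-tree with no fixed point.
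\end{rmk}

\begin{lemma}\label{Definable}
Suppose that $G$ has finitely many conjugacy classes of factors, and that each factor satisfies a non trivial law and is not elementarily equivalent to $\Z$ or $D_\infty$. Then the set of peripheral elements is definable without parameters.
\end{lemma}

\begin{proof}
Choose a non trivial law $w$ in two variables which holds in $D_\infty$ and in all factors. Let $E(x,y)$ say that $w(g^3,hg^3h^{-1})=1$ for all $g\in\{x,y,xy\}$ and $h\in\{x,y\}$.

This holds if $\langle x,y\rangle$ is peripheral or preserves a line of a Grushko tree. Otherwise we can choose $g$ non peripheral and $h$ not preserving its axis. The axes of $g$ and $hgh^{-1}$ overlap in at most twice the translation length. By ping-pong, $g^3$ and $hg^3h^{-1}$ are a basis of a free group, so $E(x,y)$ fails.

Suppose that $x^2\neq1$. The set defined by $E(x,\cdot)$ is the factor containing $x$ if $x$ is peripheral, and is the stabilizer of its axis, so $\Z$ or $D_\infty$, if not. Choose a sentence $\chi$ which is true in $\Z$ and $D_\infty$ and false in all factors. Then $x$ is non peripheral if and only if $x^2\neq1$ and the group defined by $E(x,\cdot)$ satisfies $\chi$.
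\end{proof}

\begin{proof}[Proof of Corollary \ref{Laws}]
Let $u,v$ have the same type. By Lemma \ref{Definable} the factors are recognizable. As in the proof of Theorem \ref{NoParam}, Proposition \ref{Key} with $m=1$ gives tuples of classes $([c_s])_s$ and $([d_s])_s$ with the same type in $G$. At most $r+1$ of the $c_s$ are conjugate into any one factor. We conjugate each $c_s$ and each $d_s$ into one of the $A_i$.

The factor containing a peripheral element $x\neq1$ is the set of those $y$ such that $y$ and $xy$ are peripheral. So the factors are uniformly definable. Hence $c_s,c_t$ lie in the same $A_i$ if and only if $d_s,d_t$ lie in the same $A_{i'}$. Relativizing formulas to factors, we see that the classes $[c_s]$ in $A_i$ have the same type there as the corresponding classes $[d_s]$ in $A_{i'}$.

By hypothesis, they are matched by an isomorphism $A_i\to A_{i'}$. The partial injection $i\mapsto i'$ extends to a permutation of $\{1,\dots,k\}$ which respects isomorphism types. This defines an automorphism $\beta$ as required by Proposition \ref{Key}.
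\end{proof}

\begin{proof}[Proof of Corollary \ref{Abelian}]
A finitely generated group elementarily equivalent to $\Z$ or $D_\infty$ is isomorphic to it. Move the factors $\Z$ into $F$, and write each $D_\infty$ as $\Z/2*\Z/2$. It remains to check the last hypothesis of Corollary \ref{Laws}. Suppose that tuples of classes $([c_s])_s$ in $A$ and $([d_s])_s$ in $A'$ have the same type. In particular, $A$ and $A'$ are elementarily equivalent.

If they are not abelian, both are prime. The formula isolating the type of $(c_s)_s$ is satisfied by some conjugates of the $d_s$. Since countable atomic models are unique and homogeneous \cite{CK}, an isomorphism sends the $c_s$ to these conjugates.

If they are abelian, they are isomorphic, and the classes are just tuples $c$ and $d$ with the same type. Existential formulas give morphisms $A\to A'$ and $A'\to A$ which are injective on torsion and exchange $c$ and $d$. Let $\bar C$ be the group of elements with a non zero multiple in $\langle c\rangle$, and define $\bar D$ similarly. Both compositions are bijective on the torsion subgroups, and induce the identity on $\bar C$ and $\bar D$ modulo torsion. So we get an isomorphism $\bar C\to\bar D$ sending $c$ to $d$. These subgroups have free abelian complements of equal rank, so it extends to $A\to A'$.
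\end{proof}

\section{Virtually free groups}\label{VFSec}

The condition in Corollary \ref{Laws} compares different factors. We finish by showing that homogeneity of each factor separately is not enough, even for virtually cyclic groups. We use two results on elementary equivalence.

\begin{thm}[\cite{Oger}]\label{OgerThm}
Two finitely generated virtually abelian groups with isomorphic profinite completions are elementarily equivalent.
\end{thm}

\begin{thm}[{\cite[Theorem 7.1]{Sela}}]\label{SelaThm}
If $A$ is elementarily equivalent to $A'$, and $B$ to $B'$, then $A*B$ is elementarily equivalent to $A'*B'$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{VF}]
Following Baumslag \cite{Baumslag}, consider
\[V=\langle a,t\mid a^{11}=1,\ tat^{-1}=a^{3}\rangle,\qquad V'=\langle a,t\mid a^{11}=1,\ tat^{-1}=a^{9}\rangle .\]
They are not isomorphic, since $9\not\equiv3^{\pm1}$ modulo $11$. As $3$ has order $5$ modulo $11$, multiplication by a unit of $\widehat\Z$ congruent to $2$ modulo $5$ identifies their profinite completions. By Theorem \ref{OgerThm}, they are elementarily equivalent.

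Both groups are homogeneous. Given two tuples with the same type, there are endomorphisms which are injective on $\langle a\rangle$ and send each tuple to the other. If the tuples lie in $\langle a\rangle$, an automorphism of the form $a\mapsto a^j$, $t\mapsto t$ does the same. Otherwise the composition of the two endomorphisms fixes an element of infinite order. They then induce $\pm1$ on the quotient $\Z$, so they are bijective.

The automorphism group of $V*V$ is transitive on the elements of order $11$: use conjugations, the maps $a\mapsto a^j$, and the exchange of the two factors. So for every formula $\psi(x)$, the group $V*V$ satisfies the sentence saying that if one element of order $11$ satisfies $\psi$, then all do. By Theorem \ref{SelaThm}, so does $V*V'$. Hence all elements of order $11$ in $V*V'$ have the same type.

The two copies of $\langle a\rangle$ in $V*V'$ have normalizers $V$ and $V'$, which are not isomorphic. So no automorphism sends one copy of $a$ to the other.
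\end{proof}

\end{document}
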